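# A short proof that Lagrangian cobordisms form a Kan complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapota and Solomon proved that immersed Lagrangian cobordisms over simplices, with Lagrangian boundary conditions and no triviality assumption at the ends, form a Kan complex. We give a short, self-contained proof of their theorem in full generality. Near each point of a horn, the Lagrangian extensions form a nonempty convex set of generating functions. They can therefore be patched with cutoff functions, one Darboux chart at a time. No compatible collars or Weinstein neighbourhoods are needed.

## 1. Introduction

### The theorem

Let $X$ be a symplectic manifold and $\mathcal V\subset X$ an embedded Lagrangian, both without boundary. Neither needs to be compact. For a simplex $B$, put
$$X_B=T^*B\times X,\qquad \mathcal V_B=(\text{zero section})\times\mathcal V .$$
We write $\omega$ for symplectic forms and $\pi$ for projections to $B$. Functions on $B$, such as the barycentric coordinates $t_j$, are pulled back by $\pi$ without change of notation.

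A *cobordism over $B$* is a Lagrangian immersion $W=(\Psi:L\to X_B)$ of a manifold with corners that satisfies two conditions.

* **(C1)** At each $q\in L$, the $t_j$ that vanish at $q$ are defining functions of distinct local boundary hypersurfaces of $L$. There is at most one other local boundary hypersurface at $q$. These other hypersurfaces form the *vertical boundary* $\partial_vL$.
* **(C2)** For $q\in\partial_vL$, we have $\Psi(q)\in\mathcal V_B$ and $d\Psi(T_qL)\ne T_{\Psi(q)}\mathcal V_B$.

This is [KS, Definition 1.4]. The first sentence of (C1) spells out that $\pi:L\to B$ is a b-submersion in the sense of [J].

An *isomorphism* of cobordisms is a diffeomorphism of their domains that commutes with the immersions. A cobordism is *free* if its only automorphism is the identity, and *compact* if $L$ is compact.

Write $\Psi=(\xi,\psi)$, with $\xi:L\to T^*B$ and $\psi:L\to X$. The pullback of $W$ along a simplicial map $\sigma:A\to B$ is
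$$\sigma^*W:\ A\times_BL\to X_A,\qquad (a,q)\mapsto\big(d\sigma_a^*\,\xi(q),\ \psi(q)\big).$$
For the inclusion of a face $F$ we write $W|_F$. Its domain is $\pi^{-1}(F)\subset L$.

Let $\mathcal Cob(X,\mathcal V)_n$ be the set of isomorphism classes of compact cobordisms over $\Delta^n$ whose restriction to every face, including $\Delta^n$ itself, is free. Pullback makes these sets into a simplicial set (see Lemma 1 and the Appendix).

**Theorem** (Kapota–Solomon [KS, Theorem 1.11]). *For $n\ge1$ and $0\le i\le n$, every map $\Lambda_i[n]\to\mathcal Cob(X,\mathcal V)$ extends to $\Delta[n]$. That is, $\mathcal Cob(X,\mathcal V)$ is a Kan complex.*

### Previous work

Lagrangian cobordism goes back to Arnold [A]. Biran and Cornea [BC] and Nadler and Tanaka [NT] work with cobordisms that are trivial near their ends, which can be composed by concatenation. Nadler and Tanaka build an $\infty$-category from such cobordisms.

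To my knowledge, the only previous proof of the theorem above is that of [KS, §§3–4]. By induction over the faces, it constructs:

1. compatible collars of the simplex and of the Lagrangians;
2. compatible relative Weinstein neighbourhoods, using a Moser argument and Seeley's extension theorem;
3. transition potentials satisfying a cocycle identity.

A second induction extends the potentials off the horn, which gives a cobordism near the horn. The simplex is then shrunk into this neighbourhood, and the new face is made free.

### What is new

The contribution here is a direct proof of the extension near the horn (Proposition 3). It replaces all three constructions and both inductions over faces. We compare local extensions as *germs of submanifolds of $X_{\Delta^n}$*, so the charts that describe them never have to be compatible. We also shrink the simplex by an explicit formula, so no general theory of fibre products with corners is needed.

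Beyond elementary differential topology, including Sard's theorem and the Poincaré lemma, we use one standard fact [MS, Chapter 3]: near any of its points, a Lagrangian submanifold is a linear subspace in suitable Darboux coordinates.

No result of [KS] is assumed. I keep three of its ingredients and prove each below: the plan of extending and then shrinking, an inclusion–exclusion formula, and the freeness argument of §5. The patching in Lemma 5 is modelled on the proof that softness of a sheaf is a local property [G, II.3.4]. Gluing germs into a Hausdorff manifold is a classical device; compare [WB].

## 2. The local form of a cobordism

**Lemma 1.** *The restriction of a cobordism to a face is a cobordism.*

*Proof.* It suffices to treat a facet $F=\{t_j=0\}$. The domain $\pi^{-1}(F)$ inherits (C1), and its vertical boundary is $\pi^{-1}(F)\cap\partial_vL$. The restricted map is $r\circ\Psi$, where $r$ maps the hypersurface $\{t_j=0\}\subset X_B$ to $X_F$ by restricting covectors.

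The map $r$ pulls back $\omega$ to the restriction of $\omega$, and $\ker dr$ is spanned by the vector $e$ with $\omega(e,\cdot)=dt_j$. The space $T=d\Psi(T_qL)$ is isotropic and $dt_j|_T\neq0$, so $e\notin T$. Hence $r\circ\Psi$ is a Lagrangian immersion. It sends the vertical boundary into $\mathcal V_F$.

Now let $q\in\partial_vL$ lie over $F$, and let $H\subset T$ be the hyperplane tangent to $\partial_vL$. By (C2), $H=T\cap T\mathcal V_B$. By (C1), there are $v\in T\setminus H$ with $dt_j(v)=0$ and $h\in H$ with $dt_j(h)=1$. If $dr(v)$ were tangent to $\mathcal V_F$, then $v=v'+\lambda e$ with $v'\in T\mathcal V_B$. This would give $0=\omega(v,h)=\lambda$, and so $v\in H$, a contradiction. Thus (C2) holds. ∎

### Adapted coordinates

Let $b\in B$ and let $E$ be the smallest face containing $b$. Suppose we are given a cobordism $W_E=(\Psi_E:L_E\to X_E)$ and a point $q\in L_E$ over $b$. The coordinates below use only these data.

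Choose Darboux coordinates $(x,p)\in\mathbb R^m\times\mathbb R^m$, centred at $\Psi_E(q)$, on a small open set $G_E\subset X_E$, such that:

* $d\Psi_E(T_qL_E)=\{p=0\}$;
* if $q\in\partial_vL_E$, then $\mathcal V_E\cap G_E=\{x_1=p_2=\dots=p_m=0\}$, and $\partial/\partial x_1$ points into $L_E$ at $q$.

To obtain them when $q\in\partial_vL_E$, first make $\mathcal V_E$ linear. By (C2), the tangent spaces of $W_E$ and $\mathcal V_E$ meet in dimension $m-1$. Take a basis $e_2,\dots,e_m$ of their intersection, an inward vector $e_1$ tangent to $W_E$, and a vector tangent to $\mathcal V_E$ that is symplectically dual to $e_1$. Complete these to a symplectic basis.

Put $I=\{j:t_j(b)=0\}$. The functions $t=(t_j)_{j\in I}$ and an affine retraction onto $E$ split $B$ as a product near $b$. For small $\varepsilon$, this identifies
$$G=T^*[0,\varepsilon)^I\times G_E$$
with an open subset of $X_B$. We regard $G$ as an open subset of a cotangent bundle with base coordinates $z=(t,x)$. **The covector coordinates dual to $t$ are unrestricted in $G$.**

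Define $Q$ and $\Sigma\subset Q$ as follows.

* If $q\notin\partial_vL_E$, let $Q=[0,\varepsilon)^I\times\mathbb R^m$ and $\Sigma=\emptyset$.
* If $q\in\partial_vL_E$, let $Q=[0,\varepsilon)^I\times\{x\in\mathbb R^m:x_1\ge0\}$ and $\Sigma=Q\cap\{x_1=0\}$. Within $G$, the Lagrangian $\mathcal V_B$ is then the conormal bundle of $\Sigma$.

A *generating function* is a smooth function $S$, on an open subset of $Q$, that vanishes on $\Sigma$. Let $\Gamma(S)$ be the part of the graph of $dS$ lying in $G$. A cobordism *has a generating function near* a point of its domain if a neighbourhood of that point is isomorphic to some $\Gamma(S)$.

The same definitions apply over each face $F\ni b$. We omit the $t_j$ that vanish on $F$, together with their duals, and obtain a face $Q_F$ of $Q$.

**Lemma 2.** *Let $F$ be a face containing $b$.*

*(a) $\Gamma(S)$ is an embedded cobordism, and $\Gamma(S)|_F=\Gamma(S|_{Q_F})$.*

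*(b) $W_E$ has a generating function near $q$.*

*(c) Let $W$ be any cobordism over $B$, or over a face containing $F$. If $W|_F$ has a generating function near a point $q'$, then so does $W$.*

*Proof.* (a) The graph is Lagrangian and $z$ is a chart on it. This gives (C1), with vertical boundary lying over $\Sigma$. Along $\Sigma$ the covector $dS$ is conormal, so it lies in $\mathcal V_B$. The form $dx_1$ vanishes on $\mathcal V_B$ but not on the graph, which gives (C2). Restriction to $F$ forgets the derivatives in the omitted variables.

(c) The point $\Psi(q')$ lies in the chart, because the duals of $t$ are unrestricted. A vector in $T_{q'}L$ killed by $dz$ is killed by $dt$, so it is tangent to $\pi^{-1}(F)$. It is then zero by the hypothesis on $W|_F$. Hence $dz$ is invertible on $T_{q'}L$.

By the same hypothesis, $q'\in\partial_vL$ exactly when $z(q')\in\Sigma$. In that case $x_1$ vanishes on $\partial_vL$ by (C2), and it has positive inward derivative at $q'$, as it does on $W|_F$. So $x_1$ is a defining function for $\partial_vL$. The other boundary hypersurfaces at $q'$ are defined by the vanishing $t_j$.

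Thus $z$ is a local diffeomorphism of manifolds with corners at $q'$. It follows that $W$ is locally the graph of a closed form $dS$. If $z(q')\in\Sigma$, then $dS$ is conormal along $\Sigma$ by (C2), and we choose the constant so that $S|_\Sigma=0$.

(b) By the choice of coordinates, $dx$ is invertible on $T_qL_E$, and $x_1$ is a defining function for $\partial_vL_E$ if $q\in\partial_vL_E$. The preceding paragraph applies. ∎

## 3. Extension near the horn

For $n=1$, a horn is a single vertex, and its degeneracy is a filler. Assume from now on that $n\ge2$. The definition of $\mathcal Cob(X,\mathcal V)_n$ is symmetric in the vertices, so we may take $i=0$. Put
$$\Delta=\Delta^n,\qquad F_j=\{t_j=0\},\qquad \Lambda=F_1\cup\dots\cup F_n .$$
A horn consists of compact cobordisms $W_j=(\Psi_j:L_j\to X_{F_j})$ for $1\le j\le n$. They are free on every face, and $W_j$ and $W_k$ are isomorphic over $F_j\cap F_k$. We must find $W\in\mathcal Cob(X,\mathcal V)_n$ with $W|_{F_j}\cong W_j$.

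**Proposition 3.** *There is a cobordism $\widehat W=(\widehat L\to X_\Delta)$, not necessarily compact, with $\widehat W|_{F_j}\cong W_j$ for $1\le j\le n$.*

By freeness, the isomorphisms over the $F_j\cap F_k$ are unique and satisfy the cocycle condition over triple intersections. They therefore define a closed equivalence relation on $\bigsqcup L_j$. The quotient is a compact metrizable space $Y$, with a map $\pi:Y\to\Lambda$ such that $\pi^{-1}(F_j)=L_j$.

A *patch* over an open set $U\subset Y$ is an embedded cobordism $P\subset X_\Delta$ together with a map $f:U\to P$. For each $j\ge1$, we require $f$ to restrict to an isomorphism from $\Psi_j|_{U\cap L_j}$ onto $P|_{F_j}$. In particular, $f$ is continuous, commutes with $\pi$, and is injective.

The *germ* of the patch at $y\in U$ is the point $f(y)$ together with the germ of the submanifold $P$ at $f(y)$. A family of such germs $(\gamma_y)_{y\in N}$ over an open set $N\subset Y$ is *coherent* if, near every point of $N$, it consists of the germs of a single patch.

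We first describe patches locally, then construct a coherent family over $Y$, and finally glue that family into a manifold.

### Step 1. The local problem is convex

Fix $y_0\in Y$. The smallest face containing $\pi(y_0)$ lies in $\Lambda$, so the horn supplies adapted coordinates at $y_0$. Let $J=\{j\ge1:y_0\in L_j\}$. By Lemma 2(b) and (c), each $W_j$ with $j\in J$ has a generating function $s_j$ near $y_0$. Normalize it by $s_j(0)=0$; this is automatic if $\Sigma\ne\emptyset$.

In particular, $z$ is a chart on each of these $L_j$ near $y_0$. So for a small box $R=\{z\in Q:\|z\|_\infty<\rho\}$, the map $z$ identifies an open neighbourhood of $y_0$ in $Y$ with
$$O=\bigcup_{j\in J}R\cap\{t_j=0\}.$$
We regard $O$ as a subset of both $Y$ and $R$.

On the convex set $R\cap\{t_j=t_k=0\}$, the functions $s_j$ and $s_k$ have the same differential by Lemma 2(a), so they agree. The $s_j$ thus define a single function $s:O\to\mathbb R$. Call a smooth function $S$ on an open subset of $R$ *admissible* if, on its domain,
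$$S|_O=s,\qquad S|_\Sigma=0 .$$
If $S$ and $S'$ are admissible, then so is $\chi S+(1-\chi)S'$ for every smooth function $\chi$.

**Lemma 4.** *(a) There is an admissible function defined on all of $R$.*

*(b) An admissible function $S$ defines a patch $(\Gamma(S),\,y\mapsto dS_y)$ over the part of $O$ in its domain.*

*(c) Every patch has this form near each point $y\in O$ of its domain. The germ of the patch at $y$ determines the germ of $S$ at $y$.*

*Proof.* (a) For $\emptyset\ne A\subset J$, let $r_A:R\to O$ set $t_j=0$ for all $j\in A$. Put
$$S=\sum_{\emptyset\neq A\subset J}(-1)^{|A|+1}\,s\circ r_A .$$
Every term is smooth and vanishes on $\Sigma$. On $\{t_j=0\}$ with $j\in J$, the terms for $A$ and $A\cup\{j\}$ cancel whenever $j\notin A\ne\emptyset$. Only the term $s\circ r_{\{j\}}=s$ remains.

(b) This is Lemma 2(a).

(c) Let $(P,f)$ be a patch. By Lemma 2(c), $P$ has a generating function $S$ near $f(y)$. Since $z\circ f=z$, the map $f$ is given by $dS$ near $y$. Normalize $S$ by $S(y)=s(y)$; if $y\in\Sigma$, both sides are already zero.

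For each $j$ with $y\in L_j$, the functions $S|_{\{t_j=0\}}$ and $s_j$ have the same differential near $y$, by Lemma 2(a). Hence they agree near $y$, and $S$ is admissible there. Finally, the germ of the patch determines the germ of $dS$, and admissibility fixes the constant. ∎

### Step 2. Patching

**Lemma 5.** *There is a coherent family over $Y$.*

*Proof.* Given $y_0\in Y$, take $R$ and $O$ as above and an admissible function $S$ on $R$. Choose $\chi\in C_c^\infty(R)$ equal to $1$ on an open set $R'\ni0$, and put $O'=O\cap R'$. We claim:

> If an open set $N\subset Y$ carries a coherent family, then so does $N\cup O'$.

Finitely many sets $O'$ cover $Y$, so the lemma follows from the claim, starting with $N=\emptyset$.

Let $(\gamma_y)$ be a coherent family over $N$. For $y\in N\cap O$, let $S^y$ be the germ of the admissible function that defines $\gamma_y$. By Lemma 4(c), the $S^y$ are locally the germs of one function. Define a new family by
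$$\gamma'_y=\begin{cases}
\text{the germ defined by }\chi S+(1-\chi)S^y, & y\in N\cap O,\\
\text{the germ defined by }S, & y\in O',\\
\gamma_y, & y\in N\setminus(O\cap\operatorname{supp}\chi).
\end{cases}$$
The three sets cover $N\cup O'$, and they are open because $O\cap\operatorname{supp}\chi$ is compact. Each line defines a coherent family, and the definitions agree on overlaps. ∎

### Step 3. From germs to a manifold

*Proof of Proposition 3.* Take a coherent family over $Y$, and let $f(y)\in X_\Delta$ be the base point of $\gamma_y$. Choose finitely many compact sets $K_a$, whose interiors cover $Y$, such that the germs along $K_a$ come from a single patch $P_a$. Then $f$ is continuous, and it is injective on each $K_a$.

Fix metrics on $Y$ and $X_\Delta$. Choose $\eta>0$ so that every subset of $Y$ of diameter at most $2\eta$ lies in some $K_a$. Using open balls, put
$$D_y=P_a\cap\operatorname{Ball}(f(y),\delta)\qquad(y\in K_a).$$
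For sufficiently small $\delta>0$, the following two statements hold.

1. *$D_y$ does not depend on $a$.* Indeed, $P_a$ and $P_{a'}$ coincide in a neighbourhood of the compact set $f(K_a\cap K_{a'})$.
2. *$D_y\cap D_{y'}=\emptyset$ whenever $\eta\le d(y,y')\le2\eta$.* Indeed, these pairs form a compact set on which $f(y)\ne f(y')$.

In the disjoint union $\bigsqcup_{y\in Y}D_y$, identify the two copies of $D_y\cap D_{y'}$ whenever $d(y,y')<\eta$. By statement 2, this relation is transitive. By statement 1, such $D_y$ and $D_{y'}$ are open subsets of a single $P_a$, so we are gluing along open sets. The quotient $\widehat L$ is therefore covered by open copies of the $D_y$, with smooth transition maps, and it maps to $X_\Delta$.

The space $\widehat L$ is Hausdorff. Points with different images are separated in $X_\Delta$. Distinct points with the same image lie in sets $D_y$ and $D_{y'}$ with $d(y,y')\ge\eta$, and these sets are disjoint in $\widehat L$.

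Define $\iota:Y\to\widehat L$ by $\iota(y)=f(y)\in D_y$. Near $y$ it is the map $f$ into $D_y$, so it is continuous. It is injective, because $f$ is injective on sets of diameter less than $\eta$. By the definition of a patch, it maps $L_j$ isomorphically onto an open subset of $\pi^{-1}(F_j)\subset\widehat L$.

Keep only finitely many $D_y$ that cover $\iota(Y)$, so that $\widehat L$ is second countable. Then delete the closed sets $\pi^{-1}(F_j)\setminus\iota(L_j)$ for $j\ge1$; they are disjoint from $\iota(Y)$. The result has the required restrictions. It is a cobordism because the defining conditions are local. ∎

## 4. A compact filler

Identify $Y$ with $\pi^{-1}(\Lambda)\subset\widehat L$. In this section we use $t=(t_1,\dots,t_n)$ as coordinates on $\Delta$, and put $|t|=t_1+\dots+t_n=1-t_0$. For $c>0$, define
$$w=t_1t_2\cdots t_n,\qquad g=1-|t|^n-cw,\qquad \Delta_c=\{t\in\Delta:g\ge0\}.$$
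The map
$$\phi(t)=(1-cw)^{-1/n}\,t$$
is a diffeomorphism between the open sets $\{cw<1\}$ and $\{cw>-1\}$ of $\mathbb R^n$, with inverse $t\mapsto(1+cw)^{-1/n}t$. It carries $\Delta_c$ onto $\Delta$ and is the identity on $\Lambda$. On $\Delta_c$, it pulls back $t_0,t_1,\dots,t_n$ to positive smooth multiples of $g,t_1,\dots,t_n$.

Let $K$ be a compact neighbourhood of $Y$ in $\widehat L$. The function $w$ is positive off $Y$. By compactness and Sard's theorem, we can choose $c$ so that:

* $w>1/c$ on the topological frontier of $K$;
* $c$ is a regular value of $h=(1-|t|^n)/w$, both on $\pi^{-1}(\operatorname{int}\Delta)\subset\widehat L$ and on its vertical boundary.

Put $L=K\cap\{g\ge0\}$. It is compact and contains $Y$. Since $g\ge0$ forces $w\le1/c$, it lies in the interior of $K$.

We claim that $L$ is a manifold with corners satisfying (C1), with $g$ in place of $t_0$. At a point $q\in L$ there are three cases.

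* **$g>0$.** Then $t_0>0$, and $L$ coincides with $\widehat L$ near $q$.
* **$g=0$ and $w>0$.** Then $q$ lies over $\operatorname{int}\Delta$, where $g=w(h-c)$. The claim follows from the regular value condition.
* **$g=w=0$.** Then $t_0=0$ and $dg=n\,dt_0-c\,dw$ at $q$. Here $dw$ is a linear combination of the $dt_j$ with $j\ge1$ and $t_j(q)=0$. So $g$ can replace $t_0$ as a coordinate in a corner chart of $\widehat L$, extended across the boundary. The inequalities $g,t_1,\dots,t_n\ge0$ imply $t_0\ge0$, so the new coordinates form a corner chart of $L$.

Condition (C2) is inherited from $\widehat L$. Now compose $L\to T^*\Delta_c\times X$ with the cotangent lift of $\phi$. This lift is a symplectomorphism that preserves the zero section. It does not change restrictions to $F_j$ for $j\ge1$, because $\phi|_{F_j}$ is the identity. We obtain a compact cobordism $W=(L\to X_\Delta)$ with $W|_{F_j}\cong W_j$ for all $j\ge1$.

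## 5. Freeness

This step follows [KS, §4.3]. An immersion is locally injective, so the fixed set of an automorphism is open as well as closed. Hence:

> **(∗)** An automorphism of a cobordism that fixes a point in every component is the identity.

Every proper face of $\Delta$ other than $F_0$ lies in $\Lambda$, so $W$ is free on it. It remains to treat $F_0$ and $\Delta$.

**The face $F_0$.** Write $W|_{F_0}=(\Psi_0:L_0\to X_{F_0})$. Since $n\ge2$, we have $\dim L_0\ge1$, and $\Psi_0(L_0)$ has measure zero in $X_{F_0}$. In each of the finitely many components of $L_0$, choose an interior point, so that the chosen points have distinct images. Take adapted coordinates at these points whose Darboux domains in $X_{F_0}$ are pairwise disjoint. The corresponding charts $G$ lie over $\Delta\setminus\Lambda$.

By Lemma 2, on small disjoint neighbourhoods of the chosen points, $W$ has generating functions $S(t_0,x)$. For each of them, fix a cutoff $\chi$ that is compactly supported in the domain of $S$ and equal to $1$ near $0$. There are arbitrarily small $x_*,a\in\mathbb R^m$ such that
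$$\mu=\big(x_*,\ \partial_xS(0,x_*)+a\big)\notin\Psi_0(L_0).$$
Replace $S$ by $S+\chi\,\langle a,x\rangle$. For small $a$ the graph stays in the chart. By Lemma 2(a), we still have a compact cobordism, and it is unchanged over $\Lambda$.

The new restriction to $F_0$ passes through $\mu$ exactly once. Indeed, the modified sheet is a graph through $\mu$, the other modified sheets lie in other Darboux domains, and the unmodified part lies in the old image $\Psi_0(L_0)$. Every automorphism must fix the unique preimage of $\mu$. There is such a point in each component of $L_0$, so $W|_{F_0}$ is now free by (∗).

**The simplex $\Delta$.** Discard the components of $L$ that do not meet $\pi^{-1}(\partial\Delta)$. This changes no proper face. An automorphism of $W$ restricts to an automorphism over each facet, so it fixes $\pi^{-1}(\partial\Delta)$ pointwise. By (∗), it is the identity.

Thus $W\in\mathcal Cob(X,\mathcal V)_n$, and $W$ fills the horn. This proves the theorem. ∎

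## Appendix. The simplicial structure

For completeness, we check that $\mathcal Cob(X,\mathcal V)$ is a simplicial set. The pullback formula is functorial by the chain rule, and Lemma 1 handles the face maps. Let $\sigma:\Delta^{n+1}\to\Delta^n$ be the degeneracy that merges $t_i$ and $t_{i+1}$ into $t_i+t_{i+1}$, and let $W\in\mathcal Cob(X,\mathcal V)_n$.

Where $t_i+t_{i+1}>0$, the map $\sigma$ is a product projection with fibre $[0,1]$. There $\sigma^*W$ is the product of $W$ with the zero section of $T^*[0,1]$, which is a cobordism. Near a point where $t_i=t_{i+1}=0$, use Lemma 2 to write $W$ locally as $\Gamma(S)$. Then $\sigma^*W$ is locally $\Gamma\big(S(\dots,t_i+t_{i+1},\dots,x)\big)$, which is a cobordism by Lemma 2(a). The domain of $\sigma^*W$ is closed in $\Delta^{n+1}\times L$, so it is compact.

Each fibre of $\sigma$ is connected and meets the facet $\{t_i=0\}$. So every component of the domain of $\sigma^*W$ has a point over this facet. The restriction of $\sigma^*W$ to this facet is $W$, which is free, so $\sigma^*W$ is free by (∗). Every face of $\sigma^*W$ is a face of $W$ or a degeneracy of one, and is therefore free as well.

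## References

[A] V. I. Arnold, *Lagrange and Legendre cobordisms I, II*, Funct. Anal. Appl. 14 (1980).

[BC] P. Biran and O. Cornea, *Lagrangian cobordism. I*, J. Amer. Math. Soc. 26 (2013), 295–340.

[G] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, Paris, 1958.

[J] D. Joyce, *On manifolds with corners*, in Advances in Geometric Analysis, Adv. Lect. Math. 21, International Press, 2012.

[KS] A. Kapota and J. P. Solomon, *Composing Lagrangian cobordisms without slowing down*, arXiv:2611.37343 (2026).

[MS] D. McDuff and D. Salamon, *Introduction to Symplectic Topology*, 3rd ed., Oxford University Press, 2017.

[NT] D. Nadler and H. L. Tanaka, *A stable ∞-category of Lagrangian cobordisms*, Adv. Math. 366 (2020); arXiv:1109.4835.

[WB] H. Whitney and F. Bruhat, *Quelques propriétés fondamentales des ensembles analytiques-réels*, Comment. Math. Helv. 33 (1959), 132–160.
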